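\documentclass[12pt,reqno]{amsart}
\usepackage{a4,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\R{\mathbb R}\def\B{\mathbb B}
\def\h{\mathfrak h}\def\p{\mathfrak p}\def\s{\mathfrak s}\def\uu{\mathfrak u}
\def\wt{\widetilde}\def\eps{\varepsilon}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hess}{Hess}\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[Coisotropic geometry]{Geometry of Stein manifolds under a coisotropic action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected Lie group act properly on a Stein manifold, with coisotropic principal orbits for some invariant K\"ahler metric. We prove a tube theorem for every such action. An invariant domain is Stein if and only if it is convex along the imaginary flows of the group and satisfies a Hartogs condition on the analytic set of non-generic orbits. This contains the theorems of Geatti and Iannuzzi on maximal unipotent groups.

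Invariant plurisubharmonic functions are characterized in the same way, and coisotropy is shown to be the right hypothesis. For an arbitrary Siegel domain we determine all the unipotent affine groups for which the tube theorem holds. For each of them the envelope of holomorphy of an invariant domain is given by an ordinary convex hull.
\end{abstract}
\maketitle

\section{Introduction}

By Bochner's theorem, a tube $\R^n+i\Omega$ is Stein exactly when $\Omega$ is convex, and its envelope of holomorphy is the tube over $\conv\Omega$. Geatti and Iannuzzi \cite{GeIa22} found an analogue on an irreducible Hermitian symmetric space $G/K$ of non-compact type, with $\R^n$ replaced by a maximal unipotent subgroup $N$ of $G$. An $N$-invariant domain is described by a domain $\Omega\subset\R^r$, where $r$ is the rank. It is Stein if and only if $\Omega$ is convex and stable under translation by a certain cone. In \cite{GeIa24} they extended the characterization to bounded homogeneous domains.

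The aim of this paper is to isolate the property of the action which is responsible for these results, and to prove a tube theorem for every action having it.

Let $H$ be a connected Lie group acting on a complex manifold $X$ by biholomorphisms. The action is \emph{coisotropic}, or multiplicity-free, if it is proper and its orbits of maximal dimension are coisotropic for some invariant K\"ahler form. The role of segments is played by the \emph{arcs} $t\mapsto\exp(itA)x$, where $t\in[0,1]$ and $A\in\h$. An invariant domain $D$ is \emph{orbit convex} if it contains every arc whose end points lie in $D$. It is \emph{weakly orbit convex} if this holds for those arcs which are limits of arcs in $D$. Denote by $E$ the analytic set where $\h^\C$ fails to span the tangent space, and by $D^*$ the interior of $D\cup E$.

\medskip\noindent
{\bf Theorem \ref{MAIN}.} {\sl Let $H$ act coisotropically on a Stein manifold $X$. An invariant domain $D$ is Stein if and only if it is weakly orbit convex and $D^*\setminus D$ is empty or a complex hypersurface of $D^*$.}

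\medskip
The second condition is void if $E$ is empty or if $D$ is the interior of its closure. No assumption is made on the structure of $H$, on homogeneity of $X$, or on the regularity of $\partial D$. On $G/K$ the theorem applies to $N$, to $K$ and to all symmetric subgroups of $G$. It also applies to all smooth affine spherical varieties (Example \ref{EXAMPLES}). For solvable groups it gives the envelope of holomorphy.

\medskip\noindent
{\bf Corollary} (see Cor.\,\ref{ENVELOPE}). {\sl Let a simply connected split solvable group $H$ act coisotropically on a simply connected Stein manifold. The envelope of holomorphy of an invariant domain $D$ is the smallest weakly orbit convex domain containing $D$. If $H$ is nilpotent, the word ``weakly'' can be omitted.}

\medskip
For a coisotropic action, a continuous invariant function is plurisubharmonic if and only if it is convex along arcs. When the K\"ahler form has an invariant potential, this property characterizes coisotropy (Theorem \ref{PSH}). In the unipotent setting of \cite{GeIa22} and \cite{GeIa24} the answer is complete and explicit. Let $X=\{(z,w)\in\C^k\times\C^m:\im z-F(w,w)\in V\}$ be a Siegel domain, homogeneous or not. For a real subspace $W\subset\C^m$, let $N_W$ be the group of Heisenberg translations of $X$ with parameters in $\R^k\times W$.

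\medskip\noindent
{\bf Theorem} (see Thm.\,\ref{SIEGEL}). {\sl Let $\dim X\ge2$ and let $U$ be a connected unipotent group of affine automorphisms of $X$. All orbit convex $U$-invariant domains are Stein if and only if $U$ contains a group $N_W$, with $W$ coisotropic for $\lambda\circ\im F$ for every $\lambda$ in the open dual cone of $V$. In that case an invariant domain $D$ is Stein if and only if
$$\Omega_D=\{(a,b)\in\R^k\times W:\ (ia-iF(b,b),\,ib)\in D\}$$
is convex, and its envelope of holomorphy corresponds to $\conv\Omega_D$.}

\medskip
Convexity criteria were previously obtained for particular coisotropic actions: on complexified compact symmetric spaces \cite{Las78}, \cite{AzLo92}, for $K$ acting on $G/K$ \cite{BeDa91}, \cite{GeIa21}, and on domains in other complexified symmetric spaces \cite{Nee99}, \cite{GiKr02}. For a compact group acting on its complexification, convexity is necessary \cite{Rot70} but in general not sufficient \cite{Loe85}, \cite{Fel95}. The notion of orbit convexity comes from \cite{Hei91}. Coisotropy of groups of the type $N_W$ on quasi-symmetric Siegel domains was studied, in connection with representation theory, by Arashi \cite{Ara24}.

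The root space computation of the Levi form in \cite{GeIa22} is replaced here by a rank estimate, obtained from Moser's deformation argument (Section 3). In Section 4 it is applied to test functions touching $\partial D$, after moving the point of contact to an orbit of maximal dimension. Section 5 deals with functions and with the necessity of coisotropy, and Section 6 with Siegel domains.

One question is left open. We do not know whether envelopes of holomorphy are univalent for \emph{every} coisotropic action on a simply connected Stein manifold. Without simple connectivity they are not (Remark \ref{NEEDED}).

\section{Preliminaries}

Throughout, $X$ is a connected complex manifold of dimension $n$ with complex structure $J$, and $H$ is a connected Lie group acting on $X$ by biholomorphisms. For $A\in\h$, let $\wt A$ be the induced vector field and let $\exp(itA)$ denote the local flow of $J\wt A$. The map $(\zeta,x)\mapsto\exp(\zeta A)x$ is holomorphic where it is defined. An arc is given by its initial point $x$ and its generator $A$. Convergence of arcs means convergence of the pairs $(x,A)$.

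Write $\h x$ for the tangent space to the orbit at $x$. The orbit is \emph{generic} if $\h x+J\h x=T_xX$. The non-generic orbits form the analytic set $E$. For a generic orbit, with $T=\h x$ and $T^c=T\cap JT$, one has $\dim T^c=2\dim T-2n$. Hence $T$ is coisotropic for a symplectic form $\sigma$ on $T_xX$ if and only if
\begin{equation}\label{RANK}
\operatorname{rank}\sigma|_T=\dim T^c .
\end{equation}
For a K\"ahler form $\omega$ one has $T^\perp=J(T^\omega)$. So coisotropic orbits are generic, and $E$ is nowhere dense when the action is coisotropic.

Set $d^cu=-du\circ J$. The Levi form of $u$ is $L_u(v,w)=dd^cu(v,Jw)$. In holomorphic coordinates, $L_u(v,v)=\Hess u(v,v)+\Hess u(Jv,Jv)$. If $u$ is annihilated by all the fields $\wt A$, then
\begin{equation}\label{BASIC}
\tfrac{d^2}{dt^2}\,u(\exp(itA)x)=L_u(\wt A,\wt A),\qquad
dd^cu(\wt A,\wt B)=du\big(J\wt{[A,B]}\big).
\end{equation}

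\begin{exa}\label{EXAMPLES}
The flats of $G/K$ are isotropic, since the K\"ahler form at the base point is a linear function of the Lie bracket. So a closed subgroup of $G$ acts coisotropically if a flat meets all its orbits and is the orthogonal complement to the principal ones. This is the case for $N$, for $K$, and for the identity component of the fixed group of any involution of $G$. Other examples are the actions of maximal compact subgroups on smooth affine spherical varieties (see \cite{HuWu90}).
\end{exa}

Riemann domains are unramified and connected. We use the following classical facts.

\begin{itemize}
\item[(F1)] (\cite{Hor94}, Thm.\,4.1.25.) If an open set $D$ is not locally Stein, there are $x\in\partial D$ and a smooth function $q$ near $x$ such that $q(x)=0$, $dq(x)\ne0$, $\{q<0\}\subset D$, and $L_q(e,e)<0$ for some $e\in\ker\partial q(x)$. Conversely, $D$ is not locally Stein at such a point.
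\item[(F2)] (Oka, \cite{DoGr60}.) A locally Stein domain in a Stein manifold is Stein. A Riemann domain over $\C^d$, with boundary distance $\delta$, is Stein if and only if $-\log\delta$ is plurisubharmonic, and if and only if it satisfies the continuity principle for analytic discs.
\item[(F3)] (\cite{Kis78}.) Let $u$ be plurisubharmonic on a Stein open set in $\C^{d-1}\times\C$ whose fibres over $\C^{d-1}$ are connected. If the set and the function are invariant under real translations of the last variable $\zeta$, then $\inf_\zeta u$ is plurisubharmonic on the projection of the set.
\item[(F4)] (\cite{Ros63}.) The envelope of holomorphy $\widehat D$ of a domain $D$ in a Stein manifold $X$ is a Stein Riemann domain over $X$. It is $H$-equivariant if $D$ is $H$-invariant.
\end{itemize}

The next lemma adapts the proof of Bochner's theorem by means of the boundary distance. Applied to the inclusion of $D$ in $X$, it shows that \emph{every Stein invariant domain is weakly orbit convex}.

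\begin{lem}\label{CONTINUITY}
Let $\pi\colon Z\to X$ be a Stein $H$-equivariant Riemann domain. Let $\gamma_j$ be arcs in $Z$ with generators $A_j\to A$ and end points $\gamma_j(0)\to z$, $\gamma_j(1)\to z'$. If the arc $\exp(itA)\pi(z)$ exists in $X$, then it lifts to an arc in $Z$ from $z$ to $z'$.
\end{lem}

\begin{proof}
Choose a coordinate ball $\B$ around $\pi(z)$ and a strip $\Sigma=\{-\eps<\im\zeta<1+\eps\}$ such that $\Phi_j(\zeta,y)=\exp(\zeta A_j)y$ is defined on $\Sigma\times\B$ for all large $j$. The fibre product
$$Z_j=\{(\zeta,y,p)\in\Sigma\times\B\times Z:\ \Phi_j(\zeta,y)=\pi(p)\}$$
is Stein and is spread over $\Sigma\times\B\subset\C^{n+1}$. The real translations of $\zeta$ lift to $Z_j$ and preserve its boundary distance $\delta_j$. By (F2), the function $-\log\delta_j$ is therefore convex along the path
$$c_j(t)=\big(it,\ \pi\gamma_j(0),\ \gamma_j(t)\big).$$
The local inverses of $\pi$ at $z$ and at $z'$ show that $\delta_j\ge c$ at both ends of $c_j$, with $c>0$ independent of $j$. Hence $\delta_j\ge c$ along the whole of $c_j$.

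Define $y_j(t)$ by $\Phi_j(it,y_j(t))=\exp(itA)\pi(z)$. Then $y_j\to\pi(z)$ uniformly. So for large $j$ the path $(it,y_j(t))$ lifts to $Z_j$, close to $c_j$. The last component of this lift is the required arc.
\end{proof}

\section{The Levi form of an invariant function}

By \eqref{BASIC}, convexity along arcs controls the Levi form only on the tangent spaces to the orbits. For a coisotropic action nothing more is needed.

\begin{prop}\label{LEVI}
Assume that the action is coisotropic and that the orbit of $x$ has maximal dimension. Let $q$ be a smooth function near $x$, annihilated by all the fields $\wt A$. If $L_q$ is negative definite on a complex subspace of $T_xX$ of dimension $l$, then it is negative definite on a real subspace of $\h x$ of dimension $l$.
\end{prop}

\begin{proof}
Let $\omega$ be the K\"ahler form, and set $T=\h x$ and $T^c=T\cap JT$. We first show that
\begin{equation}\label{RANKBOUND}
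\operatorname{rank}\,(a\omega+b\,dd^cq)|_T\le\dim T^c\qquad\text{for all }a,b\in\R.
\end{equation}
For small $t$ the form $\omega_t=\omega+t\,dd^cq$ is symplectic near $x$. Define vector fields $Y_t$ by $\iota_{Y_t}\omega_t=-d^cq$. Their local flow $\phi_t$ satisfies $\phi_t^*\omega_t=\omega$. Since $\omega_t$ and $d^cq$ are invariant, $Y_t$ commutes with every $\wt A$, and so $\phi_t$ preserves every $\wt A$. The orbits near $x$ are coisotropic for $\omega$. Hence $T$ is coisotropic for $\omega_t$, and \eqref{RANK} gives \eqref{RANKBOUND} for $a=1$ and small $b$. The minors of the form are homogeneous polynomials in $(a,b)$, so \eqref{RANKBOUND} holds in general.

Now let $\sigma=dd^cq+\eps\omega$ and $g(v,w)=\sigma(v,Jw)$ at $x$. Choose $\eps>0$ such that $\sigma|_{T^c}$ is non-degenerate and $g$ is still negative definite on the given complex subspace. By \eqref{RANKBOUND}, the kernel $R$ of $\sigma|_T$ is a complement to $T^c$ in $T$. Since the orbit is generic,
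$$T_xX=T^c\oplus R\oplus JR .$$
These summands are $g$-orthogonal, because $\sigma(R,T)=0$ and $g$ is $J$-invariant. Let $\nu$ denote the number of negative eigenvalues of $g$ on a real subspace. Then $\nu(T^c)+2\nu(R)=\nu(T_xX)\ge2l$. It follows that $\nu(T)=\nu(T^c)+\nu(R)\ge l$. As $L_q\le g$, the proposition is proved.
\end{proof}

\section{$H$-invariant Stein domains}

In this section we prove the tube theorem and then apply it to envelopes of holomorphy. Recall that $D^*$ is the interior of $D\cup E$.

\begin{theorem}\label{MAIN}
Let $H$ act coisotropically on a Stein manifold $X$. An invariant domain $D$ is Stein if and only if
\begin{itemize}
\item[(i)] $D$ is weakly orbit convex, and
\item[(ii)] $D^*\setminus D$ is empty or an analytic subset of $D^*$ of pure codimension one.
\end{itemize}
\end{theorem}

\noindent{\bf Proof of Theorem \ref{MAIN}: necessity.}
Condition (i) follows from Lemma \ref{CONTINUITY}. For (ii), let $E'$ be the union of those irreducible components of $E\cap D^*$ which have codimension one and do not meet $D$. By the extension theorems of Hartogs and Riemann, every holomorphic function on $D$ extends to $D^*\setminus E'$. Since $D$ is Stein, $D=D^*\setminus E'$. \qed

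\medskip
By (F2), sufficiency follows from the next proposition, in which $X$ need not be Stein. Its first step is a variant of the theorem of Grauert and Remmert on removable boundary points \cite{GrRe56}.

\begin{prop}\label{LOCAL}
For a coisotropic action, an invariant domain $D$ satisfying {\rm(i)} and {\rm(ii)} is locally Stein.
\end{prop}

\begin{proof}
Set $M=X\setminus D$. For $y\in X$ and $A,B\in\h$, put $\Gamma(s,t)=\exp(itA)\exp(isB)y$. We use (i) in the following form:
\begin{equation}\label{PUSH}
\text{if $\Gamma(s,t)\in D$ for all small $(s,t)\neq(0,0)$ with $s\ge0$, then $y\in D$.}
\end{equation}
Indeed, let $s\searrow0$ in the arcs $\Gamma(s,\cdot)$, restricted to a small interval $[-t_0,t_0]$.

Call $x\in M$ \emph{bad} if there is a smooth function $q$ near $x$ such that $q|_M$ has a local minimum at $x$ and $L_q$ is negative definite on a complex plane in $T_xX$. After adding a constant and a small multiple of $|z-x|^2$ to $q$, we may assume that on a closed coordinate ball $\B$ centred at $x$
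\begin{equation}\label{NORMAL}
q(x)=0,\qquad q\ge\eps|z-x|^2\ \text{ on }M\cap\B,
\end{equation}
and that $L_q$ is negative definite on a fixed complex plane throughout $\B$. Suppose that $D$ is not locally Stein.

\smallskip\noindent
{\it Step 1. There is a bad point outside $E$.}
Take $x$ and $q$ as in (F1). Replacing $q$ by $q-cq^2$, with $c$ large, one sees that $x$ is bad. Normalize $q$ as in \eqref{NORMAL}. By (ii), $D$ is locally Stein at the points of $D^*$. So $x\notin D^*$, which means that $x$ is a limit of points of $M\setminus E$. Hence, if $\B$ is small, there is a holomorphic function $f$ near $\B$ which vanishes on $E$, satisfies $|f|<1$, and is such that $x$ is a limit of points of $M\cap\{f\ne0\}$.

For $\eta>0$, the function $q-\eta\log|f|$ attains its minimum on $M\cap\B$ at a point $x_\eta$ with $f(x_\eta)\ne0$. The minimum value tends to $0$ with $\eta$, so $x_\eta\to x$ by \eqref{NORMAL}. Since $\log|f|$ is pluriharmonic near $x_\eta$, the point $x_\eta\notin E$ is bad for small $\eta$.

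\smallskip\noindent
{\it Step 2. There is a bad point on an orbit of maximal dimension.}
Among the bad points outside $E$, choose $x$ with $\dim\h x$ largest. Suppose that this is not the maximal orbit dimension. Then the identity component of the compact group $H_x$ acts non-trivially on a linear slice at $x$, and its fixed subspace has codimension at least two. So the points $y$ near $x$ with $\dim\h y=\dim\h x$ form a submanifold of codimension at least two, and all other nearby orbits have larger dimension. Shrink $\B$ so that it misses $E$ and carries a submersion $g\colon\B\to\R^2$ vanishing on this submanifold.

Let $y$ minimize $q-\eta|g|$ on $M\cap\B$. For small $\eta>0$ it is interior to $\B$, by \eqref{NORMAL}. For $c\in\R^2$ with $|c|\le1$, set
$$q_c=q-\eta\langle c,g\rangle\ \ge\ q-\eta|g| .$$
Equality holds at $y$ for some $c$. Then $y$ minimizes $q_c$ on $M\cap\B$, so $y$ is bad if $\eta$ is small. By the choice of $x$ we have $g(y)=0$. Therefore $y$ minimizes \emph{every} $q_c$ on $M\cap\B$.

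The covectors $dq_c(y)$ fill a two-dimensional disc, so two of them are linearly independent. Subtracting $q(y)$ from the corresponding functions, we obtain $q_1$ and $q_2$ which vanish at $y$, are non-negative on $M$ near $y$, and have independent differentials at $y$. These differentials vanish on $\h y$, because the orbit of $y$ lies in $M$. Since $T_yX=\h y+J\h y$, there are $A,B\in\h$ such that, at $y$,
$$dq_1(J\wt A)=1,\qquad dq_2(J\wt A)=-1,\qquad dq_1(J\wt B)=dq_2(J\wt B)=-1 .$$
Then $\min(q_1,q_2)\circ\Gamma=-s-|t|+O(s^2+t^2)$. By \eqref{PUSH}, $y\in D$, which is absurd.

\smallskip\noindent
{\it Step 3. No such bad point exists.}
Let $x$ be a bad point on an orbit of maximal dimension, with $q$ as in \eqref{NORMAL}. Near $x$ the orbits form a foliation and $M$ is a union of plaques. On the plaque through $x$, the function $q$ has a non-degenerate minimum at $x$. So the minimum of $q$ over each nearby plaque defines a smooth function $\wt q$, annihilated by the fields $\wt A$. One has $\wt q\ge0$ on $M$, $\wt q\le q$ and $\wt q(x)=0$. In particular $L_{\wt q}\le L_q$ at $x$. By Proposition \ref{LEVI}, $L_{\wt q}$ is negative definite on a real plane $\Pi\subset\h x$. We apply \eqref{PUSH} with $y=x$.

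If $d\wt q(x)\ne0$, choose $A$ with $\wt A_x\in\Pi\setminus\{0\}$ and $d\wt q(J\wt A_x)=0$. As the orbit is generic, there is $B$ with $d\wt q(J\wt B_x)=-1$. By \eqref{BASIC},
$$\wt q\circ\Gamma=-s-ct^2+O(s^2+|st|+|t|^3),\qquad c>0 .$$
If $d\wt q(x)=0$, choose $A$ and $B$ such that $\wt A_x$ and $\wt B_x$ span $\Pi$. By \eqref{BASIC}, the Hessian of $\wt q$ is negative definite on $J\Pi$, so $\wt q\circ\Gamma$ has a strict local maximum at the origin. In both cases \eqref{PUSH} gives $x\in D$, a contradiction.
\end{proof}

We turn to univalence. A Lie group is \emph{split solvable} if its Lie algebra has a complete flag of ideals. For nilpotent groups, univalence is known (see \cite{CoLo86}, \cite{CIT00}). We claim no novelty for the next lemma, and prove it in the form that we need.

\begin{lem}\label{SCHLICHT}
Let $S$ be a simply connected split solvable group and $S^\C$ its complexification. Let $Y=S^\C/Q$, where $Q$ is a connected complex subgroup.
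\begin{itemize}
\item[(a)] Every Stein $S$-equivariant Riemann domain $\pi\colon Z\to Y$ is univalent.
\item[(b)] If $S$ is nilpotent, every Stein invariant domain $D\subset Y$ is orbit convex in $Y$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Connected subgroups of $S^\C$ are closed. The pull-back of $Z$ to $S^\C$ is a closed submanifold of $Z\times S^\C$ and a $Q$-bundle over $Z$, so it is Stein and connected. Thus we may assume that $Q$ is trivial.

We argue by induction on $d=\dim S$. Choose an ideal $\R B\subset\s$ and let $S_1=S/\exp\R B$. Identify $S^\C$ with $S_1^\C\times\C\cong\C^{d-1}\times\C$, in such a way that $\exp(\zeta B)$ acts by translation of the last variable. Call \emph{leaves} the connected components of the fibres of $Z\to S_1^\C$. A leaf is an $\R$-equivariant Riemann domain over $\C$. It is therefore the product of $\R$ and a connected $1$-manifold spread over $\R$, and it maps injectively onto a horizontal strip, possibly of infinite width.

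The space of leaves $Z_1$ is locally homeomorphic to $S_1^\C$. Suppose that two leaves cannot be separated. Then there are points $z_j$ and $z_j'$, lying on a common leaf for each $j$, which converge to points of the two given leaves. After real translations, $z_j$ and $z'_j$ are joined by an arc with generator $t_jB$, where $t_j$ converges. By Lemma \ref{CONTINUITY} the two leaves coincide. Thus $Z_1$ is an $S_1$-equivariant Riemann domain over $S_1^\C$, and $Z$ is an open subset of $Z_1\times\C$ with connected fibres.

Let $\delta$ and $\delta_1$ be the boundary distances of $Z$ and $Z_1$. By (F2) and (F3), the function $v=\inf_\zeta\max(0,-\log\delta)$ is plurisubharmonic on $Z_1$. Moreover $v\ge-\log\delta_1$. By the maximum principle for $v$, analytic discs in $Z_1$ with boundaries in a fixed compact set stay at a fixed distance from the boundary. So $Z_1$ satisfies the continuity principle and is Stein. By induction it is univalent, and hence so is $Z$.

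(b) The map $(h,A)\mapsto h\exp(iA)$ is a diffeomorphism of $S\times\s$ onto $S^\C$. So the set $\mathcal A$ of arcs in $Y$ with end points in $D$ is a continuous image of $\{(x,g)\in D\times S^\C: gx\in D\}$. This is a bundle over $D\times D$ with fibre $Q$, so $\mathcal A$ is connected. The arcs contained in $D$ form a non-empty open subset of $\mathcal A$, which is closed by Lemma \ref{CONTINUITY}.
\end{proof}

\begin{cor}\label{ENVELOPE}
Let $H$ act coisotropically on a simply connected Stein manifold $X$. Assume that $H$ contains a simply connected split solvable subgroup $S$ all of whose orbits are generic. This holds if $H$ itself is simply connected and split solvable.

Then the envelope of holomorphy of an invariant domain $D$ is univalent, and it is the smallest weakly orbit convex invariant domain containing $D$. If $H$ is simply connected and nilpotent, it is the smallest orbit convex invariant domain containing $D$.
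\end{cor}

\begin{proof}
A simply connected solvable group has no non-trivial compact subgroups. So if it acts coisotropically, it acts freely, and all its orbits are coisotropic, hence generic.

The algebra $\s^\C$ acts transitively on $X$. Let $Q\subset S^\C$ be the connected subgroup corresponding to the isotropy algebra of a point, and let $Y=S^\C/Q$. The germs of $\s^\C$-equivariant local biholomorphisms from $X$ to $Y$ form a covering of $X$. Indeed, each germ at $x$ has the form $gx\mapsto gy$, and so extends to a neighbourhood of $x$ which does not depend on the germ. As $X$ is simply connected, it is an equivariant Riemann domain over $Y$.

By (F4) and Lemma \ref{SCHLICHT}(a), both $X$ and $\widehat D$ are univalent over $Y$. So $\widehat D$ is the smallest Stein domain in $X$ containing $D$. Since $E$ is empty, Theorem \ref{MAIN} and Lemma \ref{SCHLICHT}(b) complete the proof.
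\end{proof}

\begin{remark}\label{NEEDED}
The domain $\C^2\setminus\{0\}$ satisfies (i) for the action of $U(2)$, so (ii) cannot be omitted. For $\R$ acting on $\C^*$ by dilations, the slit plane is Stein but not orbit convex. For $\R^2$ acting on $(\C^*)^2$ by dilations, take a simply connected invariant domain which lifts to a tube in $\C^2$ whose convex hull is large. Its envelope of holomorphy is not univalent.
\end{remark}

\section{Invariant psh functions vs.\ orbit convex functions}

An invariant function is \emph{orbit convex} if it is convex along every arc in its domain. The components of its strict sublevel sets are then orbit convex domains.

\begin{theorem}\label{PSH}
{\rm(a)} For a coisotropic action, a continuous invariant function on an invariant domain is plurisubharmonic if and only if it is orbit convex.

{\rm(b)} Let $H$ act properly on $X$ and let $\rho$ be a smooth invariant strictly plurisubharmonic function. Assume that the action is not coisotropic for $\omega=dd^c\rho$. Then there is a smooth orbit convex function on $X$ which is not plurisubharmonic.

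{\rm(c)} If, in addition, $H$ is nilpotent and some orbit is generic, then there is an orbit convex domain in $X$ which is not Stein.
\end{theorem}

\begin{proof}
(a) If $u$ is plurisubharmonic, then $u(\exp(\zeta A)x)$ is subharmonic and independent of $\re\zeta$, hence convex. Conversely, let $u$ be orbit convex on $D$. The group $H\times\R$ acts coisotropically on $D\times\C$. The domain $\{(x,w):u(x)<\im w\}$ is orbit convex and is the interior of its closure. By Proposition \ref{LOCAL} it is locally Stein, so $u$ is plurisubharmonic by Hartogs' theorem.

(b) Fix a point $x$ on a principal orbit which is not coisotropic. Set $T=\h x$ and $|v|^2=L_\rho(v,v)$. The isotropy group acts trivially on a slice at $x$. So each positive definite quadratic form on $T_xX/T$ is the Hessian at $x$ of an invariant function $s$, defined on a tube around the orbit and quadratic on the slice.

Assume that $L_s\le L_\rho$ on $T$, and let $0<\theta<1$. We claim that there is a smooth orbit convex function $u$ on $X$ such that
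\begin{equation}\label{FLAT}
u=\rho-\theta s+\text{const}\qquad\text{near }x.
\end{equation}
By continuity and invariance, $\theta L_s\le L_\rho$ on the tangent spaces to all orbits in a closed tube $\{s\le\delta\}$. Choose a smooth concave function $\chi$ with $0\le\chi'\le\theta$, with $\chi'=\theta$ near $0$, and with $\chi=0$ on $[\delta,\infty)$. Put $u=\rho-\chi(s)$ on the tube and $u=\rho$ elsewhere. Then $L_u\ge L_\rho-\chi'(s)L_s\ge0$ on the tangent spaces to the orbits, and the claim follows from \eqref{BASIC}.

Let $P$ be the orthogonal projection onto $T^\perp$, and take $\Hess s(v,v)=|Pv|^2$. Then $L_s(v,v)=|Pv|^2+|PJv|^2$, which is at most $|v|^2$ for $v\in T$. As $T$ is not coisotropic, there is $v\in T^\perp$ with $PJv\ne0$. For $\theta$ close to $1$, \eqref{FLAT} gives $L_u(v,v)<0$.

(c) Since $E$ is nowhere dense, we may take $x\notin E$. Let $R$ be the orthogonal complement of $T^c$ in $T$. Then $T_xX=T\oplus JR$ and $\omega(R,T^c)=0$. By \eqref{RANK}, $\omega|_R\ne0$. The linear form $\xi(v)=d\rho(Jv)$ on $T$ vanishes on $T^c$, and it is non-zero by \eqref{BASIC}. So $R_0=R\cap\ker\xi$ is a hyperplane of $R$.

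We claim that $\omega|_{R_0}\ne0$. Otherwise there is $B\in\h$, with $\wt B_x\in R_0$, such that $\omega(v,\wt B_x)=\xi(v)$ for all $v\in T$. By \eqref{BASIC}, this means that $\xi(\wt{[A,B]}_x)=\xi(\wt A_x)$ for all $A\in\h$. This is impossible, because $\operatorname{ad}B$ is nilpotent.

Choose $v,v'\in R_0$ with $\omega(v,v')>0$, and set $e=v+Jv'$. Then $d\rho(e)=d\rho(Je)=0$. This time take the function $s$ whose Hessian at $t+Jr$ is $|r|^2$, for $t\in T$ and $r\in R$. For $c\in T^c$ and $r\in R$ one has $L_s(c+r,c+r)=|r|^2\le|c+r|^2$, so \eqref{FLAT} applies. Moreover
$$L_s(e,e)=|v|^2+|v'|^2,\qquad L_\rho(e,e)=|v|^2+|v'|^2-2\omega(v,v').$$
So $L_u(e,e)<0$ for $\theta$ close to $1$, while $du=d\rho\ne0$ at $x$. By (F1), the component of $\{u<u(x)\}$ having $x$ on its boundary is not Stein.
\end{proof}

\section{Unipotent groups on Siegel domains}

Let $V\subset\R^k$ be an open convex cone containing no line, with open dual cone $V^*$. Let $F\colon\C^m\times\C^m\to\C^k$ be a Hermitian map, linear in the first variable, with $F(w,w)\in\overline V\setminus\{0\}$ for $w\ne0$. The Siegel domain
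$$X=\{(z,w)\in\C^k\times\C^m:\ \im z-F(w,w)\in V\}$$
has dimension $n=k+m$. It is convex and biholomorphic to a bounded domain. Its affine automorphisms are the products of a Heisenberg translation
$$\tau_{a,b}(z,w)=\big(z+a+2iF(w,b)+iF(b,b),\ w+b\big),\qquad a\in\R^k,\ b\in\C^m,$$
and a linear map $(z,w)\mapsto(gz,lw)$, where $gV=V$ and $gF(w,w')=F(lw,lw')$ (see \cite{Pya69}).

For a real subspace $W\subset\C^m$, set $N_W=\{\tau_{a,b}:a\in\R^k,\ b\in W\}$. We call $W$ \emph{admissible} if it is coisotropic for each of the symplectic forms $\omega_\lambda=\lambda\circ\im F$, with $\lambda\in V^*$. For example, $\C^m$ and all its real hyperplanes are admissible.

Let $U$ be a connected unipotent group of affine automorphisms of $X$. It acts properly and freely. Its elements have Jacobian one, so the logarithm $\rho$ of the Bergman kernel on the diagonal is $U$-invariant. We use the Bergman form $\omega=dd^c\rho$.

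\begin{theorem}\label{SIEGEL}
If $n\ge2$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] every orbit convex $U$-invariant domain in $X$ is Stein;
\item[(ii)] the $U$-action is coisotropic for $\omega$;
\item[(iii)] $U$ contains $N_W$ for some admissible subspace $W$.
\end{itemize}
If they hold, a $U$-invariant domain $D$ is Stein if and only if
$$\Omega_D=\{(a,b)\in\R^k\times W:\ (ia-iF(b,b),\,ib)\in D\}$$
is convex. The envelope of holomorphy of an arbitrary $U$-invariant domain $D$ is the invariant domain $\widehat D\subset X$ with $\Omega_{\widehat D}=\conv\Omega_D$.
\end{theorem}

\begin{proof}
By invariance under the maps $\tau_{a,b}$, one has $\rho=\psi(\im z-F(w,w))$, where $\psi$ has positive definite Hessian on $V$. For $v\in V$ we have $X+(iv,0)\subset X$, so $\psi(y+v)\le\psi(y)$ by monotonicity of the Bergman kernel. Thus the open map $-d\psi$ takes values in $V^*$. For $x=(z,w)\in X$, let $\lambda_x$ be its value at $\im z-F(w,w)$. The Lie algebra of $N_{\C^m}$ is $\R^k\oplus\C^m$, with bracket $[(a,b),(a',b')]=(4\im F(b,b'),0)$. By \eqref{BASIC},
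\begin{equation}\label{HEIS}
\omega_x\big(\wt{(a,b)},\wt{(a',b')}\big)=-4\,\omega_{\lambda_x}(b,b').
\end{equation}

\smallskip\noindent
(ii) $\Rightarrow$ (i). This follows from Theorem \ref{MAIN}, since $E$ is empty.

\smallskip\noindent
(i) $\Rightarrow$ (ii). If some orbit is generic, apply Theorem \ref{PSH}(c). Otherwise $U^\C$ has no open orbit in $\C^n$, and we show that (i) fails. By Rosenlicht's theorem there is a non-constant invariant rational function. As $U^\C$ is unipotent, its numerator and denominator are invariant, so there is a non-constant invariant polynomial $f$.

The function $\rho$ cannot be constant on a germ of complex hypersurface. Hence $df$ and $\partial\rho$ are independent at some $x\in X$. The function $u=\rho-c|f-f(x)|^2$ is orbit convex, since $f$ is constant on arcs. For large $c$, its Levi form is negative on a vector of $\ker\partial u(x)$. By (F1), a component of $\{u<u(x)\}$ is not Stein.

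\smallskip\noindent
(iii) $\Rightarrow$ (ii). For $x\in X$, the space $W$ contains a subspace $\Lambda$ which is Lagrangian for $\omega_{\lambda_x}$. By \eqref{HEIS}, $(\R^k\oplus\Lambda)x$ is a Lagrangian subspace of $T_xX$ contained in $\uu x$.

\smallskip\noindent
(ii) $\Rightarrow$ (iii). Fix $x\in X$ and set $\xi(A)=d\rho(J\wt A_x)$ for $A\in\uu$. Since $\uu$ is nilpotent, it has a subalgebra $\p$ which is a maximal isotropic subspace for $\xi([\cdot,\cdot])$ (see \cite{CoGr90}). Let $P=\exp\p$. By \eqref{BASIC} and (ii), the space $\p x$ is Lagrangian, hence totally real of dimension $n$. Orbits of unipotent groups on $\C^n$ are closed, and their isotropy groups are connected. So $Z\mapsto\exp(Z)x$ is an isomorphism of algebraic varieties $\p^\C\to\C^n$.

Define a polynomial $f$ on $\C^n$ by $f(\exp(Z)x)=\xi(Z)$. Since $\xi$ vanishes on $[\p,\p]$,
\begin{equation}\label{CHAR}
f(\exp(Z)y)=f(y)+\xi(Z)\qquad\text{for }Z\in\p^\C,\ y\in\C^n .
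\end{equation}
Each $y\in X$ can be written as $p\exp(iA)x$, with $p\in P$ and $A\in\p$. By Lemma \ref{SCHLICHT}(b) the arc $\exp(itA)x$ lies in $X$, and $\rho$ is convex along it. Therefore
\begin{equation}\label{SUPPORT}
\im f(y)=\xi(A)\le\rho(y)-\rho(x)\qquad\text{for all }y\in X.
\end{equation}

For $(z,w)\in X$ and $v\in V$, it follows that the polynomial $\zeta\mapsto f(z+\zeta v,w)$ has imaginary part bounded above on the upper half-plane. So it is affine, with real slope. The derivative of $f$ in the direction $(v,0)$ is thus real on $X$, hence constant. As equality holds in \eqref{SUPPORT} at $y=x$, we get $f(z,w)=-\lambda_x(z)+f_0(w)$ for some polynomial $f_0$.

Write an element of $P$ as $\tau_{a,b}\circ(g,l)$. By \eqref{CHAR}, $\lambda_x\circ g=\lambda_x$. So $g$ preserves the bounded open set $\{v\in V:\lambda_x(v)<1\}$, and $l$ preserves the positive definite form $\lambda_x\circ F$. Being unipotent with bounded powers, $g$ and $l$ are trivial. Hence $\p\subset\R^k\oplus\C^m$. Since $\p$ is isotropic of dimension $k+m$, \eqref{HEIS} shows that $\p=\R^k\oplus\Lambda$, with $\Lambda$ Lagrangian for $\omega_{\lambda_x}$.

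It follows that $\uu\cap(\R^k\oplus\C^m)=\R^k\oplus W$, where $W$ is coisotropic for all the forms $\omega_{\lambda_x}$, $x\in X$. The $\lambda_x$ fill an open subset of $V^*$. Coisotropy is the polynomial condition $\operatorname{rank}\omega_\lambda|_W\le2\dim W-2m$, so $W$ is admissible.

\smallskip
It remains to prove the last two assertions. Since $N_W$ satisfies (iii), it suffices to treat $U=N_W$. As $W+iW=\C^m$, the group $N_W^\C$ is transitive on $\C^n$. By Theorem \ref{MAIN} and Lemma \ref{SCHLICHT}(b), an invariant domain $D\subset X$ is Stein if and only if it is orbit convex in $\C^n$.

The orbits of $N_W$ are the fibres of the map
$$\kappa\colon\C^n\to\R^k\times\C^m/W,\qquad\kappa(z,w)=(\im z-F(w,w),\ w+W).$$
One has $\Omega_D=e^{-1}(\kappa(D))$, where $e(a,b)=(a-2F(b,b),\ ib+W)$ is a surjective submersion of $\R^k\times W$ onto $\R^k\times\C^m/W$. The arc with generator $(a,b)$ issuing from $(z,w)$ is
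$$t\mapsto\big(z+ita-2tF(w,b)-it^2F(b,b),\ w+itb\big).$$
It follows that the images under $\kappa$ of the arcs issuing from a given point are exactly the parabolas
$$t\mapsto\big(y+ta'-2t^2F(b,b),\ w+itb+W\big),\qquad a'\in\R^k,\ b\in W,$$
issuing from its image $(y,w+W)$. Expanding $e(a_0+ta,b_0+tb)$, one finds that the same is true for the images under $e$ of the segments issuing from a given point. Hence $D$ is orbit convex in $\C^n$ if and only if $\Omega_D$ is convex.

Finally, the fibres of $e$ are the orbits of the group of affine maps
$$(a,b)\mapsto\big(a+4\re F(b,c)+2F(c,c),\ b+c\big),\qquad c\in W\cap iW .$$
So $\conv\Omega_D$ is a union of fibres, contained in the convex set $\Omega_X$. It defines the smallest Stein invariant domain containing $D$, which is $\widehat D$ by Corollary \ref{ENVELOPE}.
\end{proof}

\begin{remark}
Take $W=\C^m$. An $N_W$-invariant domain has the form $D=\{\im z-F(w,w)\in V_D\}$, and $\Omega_D=\{(a,b):a-2F(b,b)\in V_D\}$. So $D$ is Stein if and only if $V_D$ is convex and stable under translation by the vectors $F(b,b)$, that is, if and only if $D$ is convex.

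Every bounded homogeneous domain is a Siegel domain on which a maximal unipotent group $N$ acts affinely, with $N\supset N_{\C^m}$. This covers the situation of \cite{GeIa22} and \cite{GeIa24}. For $G/K$, the translation of convexity of $D$ into convexity and cone invariance of the $r$-dimensional base is carried out in Section 6 of \cite{GeIa22}.
\end{remark}

\begin{exa}
(a) If $X$ is a tube, so that $m=0$, the tube theorem holds for $U$ if and only if $U$ contains all real translations.

(b) Let $X$ be the Siegel realization of the unit ball in $\C^3$, and let $W\subset\C^2$ be a totally real plane. The orbits of $N_W$ are generic, so invariant domains have univalent envelopes, by the proof of Corollary \ref{ENVELOPE}. Orbit convexity implies the Stein property if and only if $W$ is Lagrangian.
\end{exa}

\end{document}
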